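\documentclass[aps,preprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\newcommand{\T}{\mathcal T}
\newcommand{\C}{\mathcal C}

\begin{document}

\title{Universal non-conformal entanglement at square-root exceptional points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Non-Hermitian bands can touch at spectral exceptional points (SEPs) with a $k$-square-root dispersion. The bi-orthogonal entanglement entropy of such chains has been fitted with large, drifting complex central charges and read as evidence for complex conformal field theories. We determine this entropy analytically on a ring of $L$ cells, for every finite-range multi-band chain whose real-energy gap closes only at such points. At a fixed boundary twist the entropy is bounded in $L$. The entanglement spectrum splits into the levels of two independent cuts and, for each SEP, the levels of an explicit Hankel operator that does not depend on the model. When the momentum grid comes within $\delta\kappa\ll1/L$ of a single SEP, the entropy diverges as $|L\delta\kappa|^{-1/4}$, with phase $\pm3\pi/8$ and an explicit non-logarithmic profile. This law is uniform in $L$, persists in the presence of ordinary Fermi points, and explains the reported central charges. The area law also applies to the Ising chain in a complex transverse field.
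\end{abstract}

\maketitle

\section{Introduction}

At an exceptional point of a non-Hermitian operator, eigenvectors merge together with their eigenvalues~\cite{kato,ashida,bergholtz}. If this happens between a filled and an empty band, the projector onto the filled states diverges at the touching momentum. Such spectral exceptional points (SEPs) have no Hermitian counterpart, and entanglement has become the main probe of the many-body states built on them.

For an interval of length $\ell$ on a conformal ring of length $L$, the entropy is~\cite{cc}
\begin{equation}
S=\frac c3\ln\Big(\frac L\pi\sin\frac{\pi\ell}L\Big)+\text{const}.\label{cft}
\end{equation}
The bi-orthogonal density matrix carries this law over to non-unitary chains~\cite{couvreur}. Non-Hermitian free fermions with ordinary Fermi points have $c>0$~\cite{herviou,guo}. A SEP with linear dispersion gives $c=-2$~\cite{chang,tu}, together with an additive term that depends on how the singular mode is regulated~\cite{tu,chou}. Lee traced negative entropies to isolated correlation eigenvalues far outside $[0,1]$~\cite{lee}.

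The generic SEP, however, has a square-root dispersion. Yi, Hai, Xiao and Chen~\cite{yi} studied this ``type-II'' case numerically, avoiding the singular mode by a small momentum shift $\delta\kappa$. Their fits to Eq.~\eqref{cft} gave values such as $c=68.8+170.1i$, which change with both $L$ and $\delta\kappa$. They proposed an underlying complex conformal field theory (cCFT)~\cite{grz}, and predicted that $c$ stops drifting at fixed $L^\zeta\delta\kappa$ for some $1<\zeta<2$.

The closest later work is by Mandal~\cite{mandal}. She identified the continuum theory of a square-root SEP as a Schr\"odinger field theory with position in the role of time, which has no Virasoro algebra. For a minimal two-band chain she obtained an exact infinite-chain result from the one-sided form of the correlations, and attributed the entropy found with the lattice regulator to finite size. To our knowledge, the entropy of the finite ring, where the complex central charges are measured, has not been determined.

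In this paper we determine it, for any number of bands and any finite hopping range. In Sec.~\ref{bee} we express the entanglement spectrum exactly through the Green's function at the two cuts.

In Sec.~\ref{fixed} we show that at fixed $L\delta\kappa$ there is no $\ln L$ term. Each SEP instead leaves a universal function of $\ell/L$ and $L\delta\kappa$, which survives as $L\to\infty$. In Sec.~\ref{small} we find its divergence at small $L\delta\kappa$ and derive the fitted central charge. In Sec.~\ref{fermi} we allow additional Fermi points and disprove the predicted range of $\zeta$.

Section~\ref{spec} locates the entanglement levels relative to the branch cut of the logarithm, which gives the limit of the entropy itself. Section~\ref{spin} treats a spin chain.

\section{Bi-orthogonal entanglement from the boundary Green's function}\label{bee}

Consider $L$ cells with $M$ orbitals each and the single-particle Hamiltonian
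\begin{equation}
(H\psi)_n=\sum_{|j|\le R}h_j\psi_{n+j},\qquad \psi_{n+L}=e^{i\phi}\psi_n .
\end{equation}
The Bloch matrix is $h(z)=\sum_jh_jz^j$, with $z=e^{ik}$. The left and right ground states fill all levels with $\re E<0$, and $P$ is the spectral projector onto these levels. Let $\chi$ project onto the region $\mathcal A=\{1,\dots,\ell\}$, with complement $\mathcal B$. The correlation matrix is the transpose of $\C=\chi P\chi$. In terms of its eigenvalues $\nu_j$, the entropy is~\cite{peschel,chang,yi}
\begin{equation}
S=-\sum_j[\nu_j\ln\nu_j+(1-\nu_j)\ln(1-\nu_j)]=\sum_j\mathfrak s(\mu_j),\qquad \mu_j=\nu_j(1-\nu_j),
\end{equation}
with principal logarithms. The function $\mathfrak s$ is continuous except on $\mu<0$, and
\begin{equation}
|\mathfrak s(\mu)|\lesssim\min(|\mu|^{1/2},|\mu|^{3/4}),\qquad
\mathfrak s(\mu)=\pi\sqrt\mu-\tfrac12\ln\mu+O(1).\label{sbound}
\end{equation}
The second formula holds for large $\mu$ in closed sectors that avoid the negative axis. It follows by inserting $\nu=\frac12+i\sqrt{\mu-1/4}$. Throughout, $\lesssim$ hides constants independent of $L$, and $\eta$ denotes a small positive constant that may change from line to line.

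We study the $\mu_j$ through the zeros $t=-1/\mu_j$ of
\begin{equation}
Z_L(t)=\det(1+tK),\qquad K=\C(1-\C).
\end{equation}
The current $[H,\chi]$ lives at the two cuts. Write it as $UV$, where the number $d$ of columns of $U$ is independent of $L$, and put
\begin{equation}
G(E)=(E-H)^{-1},\qquad \sigma_L(E)=VG(E)U .
\end{equation}
Let $\Gamma$ be the imaginary axis, oriented upward. For a matrix function $\sigma$, define an operator on $L^2(\Gamma;\mathbb C^d)$ by
\begin{equation}
(\T[\sigma]f)(E)=\int_\Gamma\frac{dE'}{2\pi i}\,\frac{\sigma(E)-\sigma(E')}{E-E'}f(E').
\end{equation}

\begin{lemma}\label{exact}
$Z_L(t)=\det(1+\sqrt t\,\T[\sigma_L])$. This remains true if a bounded part of $\Gamma$ is bent and $P$ projects onto the levels to its left.
\end{lemma}

\begin{proof}
We have $[G,\chi]=GUVG=O(E^{-2})$. Closing $\Gamma$ on the left gives $[P,\chi]=X'Y'$, where $(Y'\psi)(E)=VG(E)\psi$ and $X'f=\int_\Gamma GUf\,dE/2\pi i$. The resolvent identity gives $Y'X'=-\T[\sigma_L]$. The only nonzero blocks of $[P,\chi]$ are $P_{\mathcal{BA}}$ and $-P_{\mathcal{AB}}$, and $P_{\mathcal{AB}}P_{\mathcal{BA}}=K$. Hence $\det(1-\sqrt t\,[P,\chi])=Z_L(t)$.
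\end{proof}

Related reductions to Hankel operators are familiar from linear systems theory~\cite{glover} and from block Toeplitz determinants~\cite{widom}. The useful feature here is that $\T$ is linear in $\sigma$.

Suppose that $\sigma$ is analytic on a region $\Omega\supset\Gamma$ and is $O(1/E)$ at infinity, and let $\gamma=\partial\Omega$. By Cauchy's formula, $\T[\sigma]=XY$ with
\begin{equation}
(Yf)(w)=\rho(w)\int_\Gamma\frac{dE}{2\pi i}\frac{f(E)}{w-E},\qquad
(Xg)(E)=\int_\gamma\frac{dw}{2\pi i}\frac{\sigma(w)g(w)}{\rho(w)(w-E)},\label{XY}
\end{equation}
for any positive weight $\rho$ on $\gamma$. Our curves have length $O(r)$ in every disc of radius $r$. Thus $\int_\Gamma|w-E|^{-2}|dE|\lesssim1/\Delta(w)$, where $\Delta(w)$ is the distance from $w$ to $\Gamma$. The Hilbert--Schmidt and trace norms therefore obey
\begin{equation}
\|Y\|_2^2\lesssim\int_\gamma\frac{\rho^2}{\Delta}|dw|,\qquad
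\|X\|_2^2\lesssim\int_\gamma\frac{\|\sigma\|^2}{\rho^2\Delta}|dw|,\qquad
\|\T[\sigma]\|_1\lesssim\int_\gamma\frac{\|\sigma\|}{\Delta}|dw| .\label{norms}
\end{equation}
The reversed product $YX$ has kernel $\rho(w)\mathcal K(w,w')\sigma(w')/\rho(w')$, where
\begin{equation}
\mathcal K(w,w')=\int_\Gamma\frac{dE}{2\pi i\,(w-E)(w'-E)}
\end{equation}
vanishes if $w,w'$ lie on the same side of $\Gamma$ and equals $\pm(w-w')^{-1}$ otherwise. It follows that $\Tr\T[\sigma]=0$ and that
\begin{equation}
Z[\sigma](t)=\det(1+\sqrt t\,\T[\sigma])
\end{equation}
is even in $\sqrt t$, hence entire in $t$. It depends on $\Gamma$ only through which parts of $\gamma$ lie on its left.

We use three standard facts~\cite{simon}. The determinant $\det(1+T)$ is bounded in modulus by $e^{\|T\|_1}$. It is bounded by $e^{\|T\|_2^2/2}$ when $\Tr T=0$. It is Lipschitz on sets bounded in trace norm.

\section{Non-Hermitian rings with square-root exceptional points}

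\subsection{A generic multi-band model}\label{model}

We call the chain \emph{type II} if it has the following two properties.

(i) For $|z|=1$, the spectrum of $h(z)$ meets the imaginary axis only at $E=0$. It does so at points $z_a=e^{ik_a}$, $a=1,\dots,N$, each a simple zero of $\det h(z)$.

(ii) The root of $\det(E-h(z))=0$ that passes through $z_a$ has the form
\begin{equation}
\lambda_a(E)=z_ae^{-\varsigma_a\beta_a(E)},\qquad \beta_a(E)=-D_aE^2+O(E^3),\qquad \re D_a>0,\quad\varsigma_a=\pm1 .\label{root}
\end{equation}

Thus $h(z_a)$ has a $2\times2$ Jordan block, and two bands disperse as $E\simeq\pm[i\varsigma_a(k-k_a)/D_a]^{1/2}$, transversally to the imaginary axis. The gapped case $N=0$ is allowed. If $k_a+\delta\kappa_a$ is the allowed momentum nearest to $k_a$, we define the twist
\begin{equation}
\theta_a=\varsigma_aL\,\delta\kappa_a\in[-\pi,\pi].
\end{equation}

The model of Ref.~\cite{yi} is
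\begin{equation}
h(z)=\begin{pmatrix}u&v_1+w_1/z\\ v_2+w_2z&-u\end{pmatrix},\qquad E^2=a_r+b_r\cos k+is\sin k,\label{two}
\end{equation}
with $a_r=w_1w_2+v_1v_2+u^2$, $b_r=w_2v_1+w_1v_2$ and $s=w_2v_1-w_1v_2$ all real. For $s\ne0$ and $a_r=|b_r|>0$, the values of $E^2$ trace an ellipse in the closed right half-plane through the origin. The chain is then type II, with $N=1$, $D=1/|s|$ and $\varsigma=-\sgn(b_rs)$.

\subsection{Fixed twist: area law and a universal term}\label{fixed}

Put $x=\ell/L$ and $\omega=e^{-i\theta}$, and define
\begin{equation}
m(q)=\frac1{1-\omega e^{-q^2}}\begin{pmatrix}\omega e^{-q^2}&-\omega e^{-(1-x)q^2}\\ e^{-xq^2}&-\omega e^{-q^2}\end{pmatrix},\qquad
\hat m(\tau)=\int\frac{dq}{2\pi}e^{iq\tau}m(q).\label{m}
\end{equation}
Let $\mathcal H$ be the Hankel operator on $L^2(\mathbb R_+;\mathbb C^2)$ with kernel $\hat m(\tau+\tau')$, and set
\begin{equation}
Z_{\rm EP}(t;x,\theta)=\det(1+t\mathcal H^2).
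\end{equation}
From now on $x$ ranges over a fixed window $[x_0,1-x_0]$, with $0<x_0<1/2$.

\begin{theorem}\label{t1}
For a type-II chain there is an entire function $Z_{\rm cut}$, independent of $L$, $\ell$ and $\phi$, such that
\begin{equation}
Z_L(t)=Z_{\rm cut}(t)^2\prod_{a=1}^NZ_{\rm EP}(t;x,\theta_a)+O(L^{-1/2}).\label{main}
\end{equation}
The error is uniform for bounded $t$ and $|\theta_a|\ge\theta_0>0$. In the same range of twists, $|\mu_j|\lesssim j^{-2}$ when the $\mu_j$ are ordered by decreasing modulus, and $S$ is bounded as $L\to\infty$.
\end{theorem}

\begin{proof}
Write $\epsilon=L^{-1/2}$.

\emph{Step 1: the boundary Green's function.} Label the cells $1-R,\dots,L-R$, so that the twisted bonds lie inside $\mathcal B$. Let $\iota_0$ embed the window $n=1-R,\dots,R$ in the ring, and let $\iota_\ell$ embed its translate by $\ell$. On the window define $\mathsf j_{nn'}=h_{n'-n}(1_{n'>0}-1_{n>0})$. Then $[H,\chi]=\iota_0\mathsf j\iota_0^T-\iota_\ell\mathsf j\iota_\ell^T$, and we may take
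\begin{equation}
\sigma_L=\begin{pmatrix}G^{00}\mathsf j&-G^{0\ell}\mathsf j\\ G^{\ell0}\mathsf j&-G^{\ell\ell}\mathsf j\end{pmatrix},\qquad
G_{nn'}=\frac1L\sum_{z^L=e^{i\phi}}\frac{z^{n-n'}}{E-h(z)},
\end{equation}
where $G^{0\ell}=\iota_0^TG\iota_\ell$, and so on. Let $\sigma_\infty(E)$ be $G^{00}\mathsf j$ with the sum replaced by the integral over $|z|=1$. Put $\sigma_{\rm cut}=\diag(\sigma_\infty,-\sigma_\infty)$.

By (i) and (ii), a narrow double sector around $\Gamma$ meets the Bloch spectrum only at $0$. Fix a small $E_0$. For $|E|\ge E_0$ in this sector, $(E-h(z))^{-1}$ is analytic in a fixed annulus around $|z|=1$. Its Fourier coefficients decay exponentially, so $\sigma_L-\sigma_{\rm cut}=O(e^{-\eta L}/|E|)$.

For $|E|\le E_0$, the resolvent is a function analytic in a fixed annulus plus the pole terms
\begin{equation}
\sum_a\frac{z\,\mathsf R_a}{z-\lambda_a},\qquad \mathsf R_a=-\frac{r_al_a^T}{\lambda_a\,l_a^Th'(\lambda_a)r_a}.
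\end{equation}
Here $r_a$ and $l_a^T$ are the right and left null vectors of $E-h(\lambda_a)$. The analytic part has exponentially small finite-size corrections. The poles are summed exactly: for $|n|<L$,
\begin{equation}
\frac1L\sum_{z^L=e^{i\phi}}\frac{z^{n+1}}{z-\lambda_a}=\varsigma_a\lambda_a^n\Big[1_a(n)+\frac{\xi_a}{1-\xi_a}\Big],\qquad \xi_a=e^{-i\theta_a-L\beta_a}.\label{polesum}
\end{equation}
The indicator $1_a$ selects $n\ge0$ if $\varsigma_a=1$ and $n<0$ if $\varsigma_a=-1$. The term with $1_a$ is the infinite-chain value, which shows that $\sigma_\infty$ continues analytically through $E=0$.

Introduce the window vectors $\mathbf r_a=(\lambda_a^nr_a)_n$ and $\mathbf l_a=(\lambda_a^{-n}l_a)_n$. Summing a geometric series gives
\begin{equation}
\mathbf l_a^T\mathsf j\,\mathbf r_b=\lambda_b\,l_a^T\frac{h(\lambda_a)-h(\lambda_b)}{\lambda_a-\lambda_b}r_b .
\end{equation}
This equals $\lambda_al_a^Th'(\lambda_a)r_a$ for $a=b$. It vanishes for $a\ne b$, because both vectors belong to the energy $E$. Hence the matrices $\Pi_a(E)=\mathbf r_a\mathbf l_a^T\mathsf j/(\mathbf l_a^T\mathsf j\,\mathbf r_a)$ have rank one and satisfy $\Pi_a\Pi_b=\delta_{ab}\Pi_a$.

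By Eq.~\eqref{polesum}, a SEP with $\varsigma_a=1$ contributes to $\sigma_L-\sigma_{\rm cut}$ the term
\begin{equation}
-\frac1{1-\xi_a}\begin{pmatrix}\xi_a&-\xi_a\lambda_a^{-\ell}\\ \lambda_a^\ell&-\xi_a\end{pmatrix}\otimes\Pi_a(E).\label{sing}
\end{equation}
For $\varsigma_a=-1$ the same formula holds with $\lambda_a^{\pm\ell}\to\lambda_a^{\mp\ell}$ and the two cuts exchanged.

\emph{Step 2: the scaling form.} For small $\alpha>0$ let
\begin{equation}
\Omega_L=\{E:\ |\re E|<\alpha(\epsilon+|\im E|)\}.
\end{equation}
The function $\sigma_{\rm cut}$ is analytic and $O(1/(1+|E|))$ on the closure of the $L$-independent region $\Omega_1$.

On $\overline{\Omega_L}\cap\{|E|\le E_0\}$, Eq.~\eqref{root} gives $\re L\beta_a\ge\eta L|E|^2-O(\alpha)$. For $\alpha$ small in terms of $\theta_0$, this implies $|1-\xi_a|\ge\eta$. Indeed, either $L|E|^2$ is small and $\xi_a$ is close to $e^{-i\theta_a}$, or $|\xi_a|$ is bounded away from $1$. The same holds on all of $\overline{\Omega_L}$ with $\beta_a$ replaced by $-D_aE^2$.

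In Eq.~\eqref{sing}, replace $\beta_a$ by $-D_aE^2$ and $\Pi_a(E)$ by $\Pi_a(0)$. The error is $O\big((|E|+L|E|^3)e^{-\eta L|E|^2}\big)$. Therefore, on $\overline{\Omega_L}$,
\begin{gather}
\sigma_L=\sigma_{\rm cut}+\sigma_{\rm EP}+\sigma_{\rm rem},\qquad
\sigma_{\rm EP}=-\sum_am_a\big(-i\sqrt{LD_a}\,E\big)\otimes\Pi_a(0),\label{split}\\
\|\sigma_{\rm EP}\|\lesssim e^{-\eta L|E|^2},\qquad
\|\sigma_{\rm rem}\|\lesssim\epsilon\,e^{-\eta L|E|^2}+\frac{e^{-\eta L}}{1+|E|}.
\end{gather}
Here $m_a$ is the matrix \eqref{m} at $\theta=\theta_a$, conjugated by a constant unitary matrix. That matrix carries the phase $z_a^\ell$ and, if needed, exchanges the cuts.

Apply Eq.~\eqref{norms} with $\gamma_0=\partial\Omega_1$ to $\sigma_{\rm cut}$, and with $\gamma_1=\partial\Omega_L$ to the other two terms. This gives
\begin{equation}
\|\T[\sigma_{\rm cut}]\|_1+\|\T[\sigma_{\rm EP}]\|_1\lesssim1,\qquad \|\T[\sigma_{\rm rem}]\|_1\lesssim\epsilon .\label{tn}
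\end{equation}
Dropping $\sigma_{\rm rem}$ thus changes $Z_L$ by $O(\epsilon)$.

\emph{Step 3: decoupling of the two scales.} Factor $\T[\sigma_{\rm cut}]=X_0Y_0$ and $\T[\sigma_{\rm EP}]=X_1Y_1$ as in Eq.~\eqref{XY}. Use the weight $(1+|w|)^{-1/2}$ on $\gamma_0$ and the weight $e^{-\eta L|w|^2/2}$ on $\gamma_1$. All four factors have bounded Hilbert--Schmidt norm.

For $w\in\gamma_0$ we have $|\mathcal K(w,w')|\le1/\Delta(w)\lesssim(1+|w|)^{-1}$. Also $\int_{\gamma_1}e^{-\eta L|w'|^2}|dw'|\lesssim\epsilon$. Hence $\|Y_0X_1\|_2$ and $\|Y_1X_0\|_2$ are $O(\epsilon^{1/2})$. The function
\begin{equation}
\Phi(v)=\det\left[1+\sqrt t\begin{pmatrix}Y_0X_0&vY_0X_1\\ vY_1X_0&Y_1X_1\end{pmatrix}\right]
\end{equation}
is entire and even in $v$. The block operator is traceless, so $\Phi$ is bounded for $|v|\le\epsilon^{-1/2}$. Schwarz's lemma in the variable $v^2$ gives $\Phi(1)-\Phi(0)=O(\epsilon)$, that is,
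\begin{equation}
Z[\sigma_{\rm cut}+\sigma_{\rm EP}]=Z[\sigma_{\rm cut}]\,Z[\sigma_{\rm EP}]+O(\epsilon).
\end{equation}
By evenness in $\sqrt t$, $Z[\sigma_{\rm cut}]=Z_{\rm cut}^2$, where $Z_{\rm cut}=Z[\sigma_\infty]$.

\emph{Step 4: the exceptional factor.} Since the $\Pi_a(0)$ are mutually annihilating rank-one projectors, $Z[\sigma_{\rm EP}]=\prod_aZ[m_a(-i\sqrt{LD_a}\,E)]$. Each factor is analytic in $LD_a$ on the right half-plane, by Eq.~\eqref{norms}. It is constant on the positive axis, because dilations of $\Gamma$ act by unitary equivalence. We may therefore set $LD_a=1$.

With $E=iq$, the operator $\T[m]$ is, up to sign, the commutator of $m$ with a Riesz projection. After Fourier transformation that projection is $\Theta=1_{\tau>0}$. As in Lemma~\ref{exact},
\begin{equation}
Z[m]=\det\big(1+t\,\Theta m(1-\Theta)m\Theta\big)=\det(1+t\mathcal H^2),\label{hank}
\end{equation}
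where the last step uses that $m$ is even. This proves Eq.~\eqref{main}.

\emph{Step 5: the area law.} Equation~\eqref{tn} gives $\ln|Z_L(t)|\lesssim|t|^{1/2}$, and $Z_L(0)=1$. By Jensen's formula there are $O(\sqrt r)$ zeros in $|t|\le r$, so $|\mu_j|\lesssim j^{-2}$. Equation~\eqref{sbound} then bounds $S$.
\end{proof}

Equation~\eqref{cft} is compatible with a bounded entropy only if $c=0$. The entropy nevertheless depends on $x$ through $Z_{\rm EP}$, and a fit at a single size mistakes this dependence for a logarithm. We now make this quantitative.

\subsection{Small twist: origin of the complex central charge}\label{small}

Define the profile
\begin{equation}
F(x)=\frac1{4\pi}\int_{-\infty}^\infty\frac{(1-e^{-xq^2})(1-e^{-(1-x)q^2})}{q^2(1-e^{-q^2})}\,dq
=\frac1{2\pi^{3/2}}\sum_{n\ge1}\frac{\sin^2\pi nx}{n^{3/2}} .\label{F}
\end{equation}
The two forms agree because the integrand has the Fourier series $\sum_{n\ge1}8\sin^2(\pi nx)/(q^4+4\pi^2n^2)$.

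\begin{theorem}\label{t2}
Consider a type-II chain with $N=1$. For all large $L$, and for $0<|\theta|\le\theta_1$ with $\theta_1$ independent of $L$,
\begin{equation}
S=2\pi\sqrt{F_L}\;e^{\frac{3\pi i}8\sgn\theta}\,|\theta|^{-1/4}+\tfrac12\ln|\theta|+O(1).\label{law}
\end{equation}
Here $F_L=F(x)+O(L^{-1/2})$ does not depend on $\theta$. The remainder is uniform in $L$, $x$ and $\theta$.
\end{theorem}

The idea is to continue the state to complex $y=\sqrt{i\theta}$. We estimate it on a circle that stays away from the singularity, and recover the interior by the maximum principle. The last part of this argument is the following lemma.

\begin{lemma}\label{large}
Let $\C(y)=y^{-1}|r\rangle\langle l|+\C_0+O(y)$ be analytic on $0<|y|\le y_0$, with $\langle l|r\rangle=0$. Put $F_L=\langle l|\C_0|r\rangle$. Then $\Tr K$ has a simple pole at $y=0$ with residue $-2F_L$.

Suppose further that $\ln|Z_L(t)|\lesssim\sqrt{\Lambda|t|}$ on $|y|=y_0$ for some $\Lambda\ge1$, that $F_L^{\pm1}$ are bounded, and that $|\arg F_L|\le\pi/8$. Then for $\arg y=\pm\pi/4$ and $|y|\le\eta\Lambda^{-3}$,
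\begin{equation}
S=2\pi\sqrt{-F_L/y}+\ln|y|+O(\Lambda^2).
\end{equation}
\end{lemma}

\begin{proof}
Since $\langle l|r\rangle=0$, the matrix $K$ has a simple pole, with residue
\[
K_{-1}=|r\rangle\langle l|(1-\C_0)-\C_0|r\rangle\langle l| .
\]
Reducing to a $2\times2$ determinant, which is triangular, gives $\det(1+tK_{-1})=(1-F_Lt)^2$. This proves the first claim.

Write $1+tK=(1+a_+\C)(1+a_-\C)$, with $a_++a_-=t=-a_+a_-$. The determinant of each factor has at most a simple pole, because the residue of $\C$ has rank one. So $y^2Z_L$ is analytic on the whole disc, and the maximum principle extends its bound from the circle to the interior.

Expand $Z_L=1+\sum_ne_nt^n$. Cauchy's estimates on $|t|=1/\Lambda$ and the maximum principle give $|ye_1|\lesssim\Lambda$ and $|y^2e_n|\lesssim\Lambda^n$. At $y=0$ we have $ye_1=-2F_L$ and $y^2e_2=F_L^2$. Hence, for $|t|\le1/2\Lambda$,
\begin{equation}
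y^2Z_L(t)=(y-F_Lt)^2+O\big(\Lambda^3(|y|+|t|)^3\big).
\end{equation}
Take $t_0$ to be a small multiple of $\Lambda^{-3}$, and $|y|$ at most a small multiple of $t_0$. By Rouch\'e's theorem there are exactly two zeros in $|t|\le t_0$. A second application places both within $O(\Lambda^{3/2}|y|^{3/2})$ of $y/F_L$. The corresponding levels satisfy
\begin{equation}
\sqrt{\mu_\pm}=\sqrt{-F_L/y}+O(\Lambda^{3/2}),
\end{equation}
and their arguments stay away from $\pm\pi$. By Eq.~\eqref{sbound} they produce the two displayed terms.

All other levels have $|\mu_j|\le1/t_0$. Since $|y^2Z_L(t_0)|\gtrsim t_0^2$, Jensen's formula centered at $t_0$ allows $O(1+\ln\Lambda+\sqrt{\Lambda r})$ zeros in $|t|\le r$. So all but $O(1+\ln\Lambda)$ of the levels obey $|\mu_j|\lesssim\Lambda j^{-2}$. By Eq.~\eqref{sbound}, the levels other than $\mu_\pm$ contribute $O(\Lambda^2)$ in total.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
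Take the complex twist $e^{i\phi}=z_1^Le^{\varsigma y^2}$, so that $\omega=e^{-y^2}$. Step 1 above still applies, and the levels near $E=0$ solve $\xi=1$.

Fix $\alpha$ small and then $y_0$ small. For $|y|\le y_0$, the bound on $\re L\beta$ in Step 2 shows that $\overline{\Omega_L}$ contains just two levels. They solve $L\beta=-y^2$ and are analytic in $y$:
\begin{equation}
E_\pm(y)=\pm\frac{\epsilon y}{\sqrt D}\,[1+O(\epsilon y)],\qquad |E_\pm|<\alpha\epsilon/4 .
\end{equation}
Let $P(y)$ project onto $E_-(y)$ and all levels to the left of $\Omega_L$. Since $|\arg\sqrt D|<\pi/4$, this is the physical projector at $y=|\theta|^{1/2}e^{i\pi\sgn\theta/4}$.

Only the projector onto $E_-$ is singular at $y=0$. It equals $L^{-1}z^{n-n'}(h(z)-E_+)\mathsf P(z)/(E_--E_+)$, where $z=z_1e^{\varsigma y^2/L}$ and $\mathsf P$ is the analytic projector onto the two merging bands. The matrix $h(z_1)\mathsf P(z_1)$ has rank one and zero trace. Thus $\C(y)$ has the form required in Lemma~\ref{large}.

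Now let $|y|=y_0$. Remove from $\Omega_L$ the discs of radius $|E_+-E_-|/4$ about $E_\pm$. Bend $\Gamma$ within $|E|<\alpha\epsilon/2$ so that it passes between them, with $E_-$ on its left. In units of $\epsilon$, all lengths and distances involved are bounded above and below, uniformly in $\arg y$. We again have $|1-\xi|\ge\eta$ on the punctured region. Steps 2 and 3 therefore hold unchanged. In particular, Lemma~\ref{large} applies with $\Lambda=1$, once $F_L$ is known.

The exceptional factor is analytic in $y$ near the circle, because the contours can be held fixed locally. For $y>0$ it equals $\det(1+t\mathcal H^2)$, by Step 4. The coefficient of $t$ in Eq.~\eqref{main} then gives, on the whole circle,
\begin{equation}
\Tr K=2Z_{\rm cut}'(0)+\Tr\mathcal H^2+O(\epsilon),\label{trace}
\end{equation}
where $\Tr\mathcal H^2$ is continued from $y>0$.

To perform the continuation, separate the nearest poles of $m$:
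\begin{equation}
m(q)=\frac{\mathsf n}{q^2+y^2}+m_{\rm reg}(q),\qquad
\mathsf n=\begin{pmatrix}1&-e^{-xy^2}\\ e^{xy^2}&-1\end{pmatrix},\qquad \mathsf n^2=0 .
\end{equation}
The function $m_{\rm reg}$ is analytic in $y$ and in a fixed strip of $q$, where it is $O(q^{-2})$. So $\hat m_{\rm reg}$ decays exponentially, at a rate that exceeds $y_0$ when $y_0$ is small. Since $\hat m=\mathsf n\,e^{-y\tau}/2y+\hat m_{\rm reg}$ for $\tau>0$,
\begin{equation}
\Tr\mathcal H^2=\int_0^\infty\tau\tr\hat m^2\,d\tau
=\frac1y\int_0^\infty\tau e^{-y\tau}\tr(\mathsf n\,\hat m_{\rm reg})\,d\tau+\text{analytic}.
\end{equation}
At $y=0$,
\begin{equation}
\varphi(q):=\tr(\mathsf n\,m_{\rm reg})=\frac{(1-e^{-xq^2})(1-e^{-(1-x)q^2})}{1-e^{-q^2}}-1 .
\end{equation}
Using $|\tau|=\pi^{-1}\int(1-\cos q\tau)q^{-2}dq$, we find the residue
\begin{equation}
\int_0^\infty\tau\hat\varphi(\tau)\,d\tau=\frac1{2\pi}\int\frac{\varphi(0)-\varphi(q)}{q^2}\,dq=-2F(x).
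\end{equation}
Integrating Eq.~\eqref{trace} around the circle yields $F_L=F(x)+O(\epsilon)$. Lemma~\ref{large} now gives Eq.~\eqref{law}.
\end{proof}

The profile $\sqrt{F(x)}$ is real-analytic, bounded and non-constant on $(0,1)$. It therefore cannot equal a multiple of $\ln\sin\pi x$ plus a constant on any interval.

Suppose that one nevertheless fits Eq.~\eqref{cft} by least squares in the window $[x_0,1-x_0]$. The slope is a bounded real linear functional of $S$ that annihilates constants, so
\begin{equation}
c_{\rm fit}=A_L\,e^{\frac{3\pi i}8\sgn\theta}\,|L\delta\kappa|^{-1/4}+O(1),\qquad
A_L\to6\pi\,\frac{{\rm Cov}(\sqrt F,\ln\sin\pi x)}{{\rm Var}(\ln\sin\pi x)}>0 .\label{cfit}
\end{equation}
The averages are over the window. The limit is positive because both functions are symmetric about $x=1/2$ and increase on $(0,1/2)$. For real $h_j$ and $z_1=\pm1$, the projector $P(y)$ is real at real $y$. Then $F_L$ is real, and the phase $3\pi/8$ has no finite-size correction.

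This can be compared with the published data. For $w_1=v_1=1$, $w_2=0.3$, $v_2=0.7$ and $L=80$, Ref.~\cite{yi} reports the three fits
\[
c=5.5+17.0i,\qquad 20.7+53.9i,\qquad 68.8+170.1i ,
\]
which we take to differ only in $\delta\kappa$. To remove a constant offset we form the successive differences, $15.2+36.9i$ and $48.1+116.2i$. Their ratios of imaginary to real part are $2.43$ and $2.42$. Equation~\eqref{cfit} predicts $\tan(3\pi/8)=2.414$, with no adjustable parameter.

\subsection{SEPs coexisting with Fermi points}\label{fermi}

The prediction $1<\zeta<2$ of Ref.~\cite{yi} was made on the line $u=0$, $w_1=w_2=v_1=1$, $v_2=1-r_h$, at large positive $r_h$. There $a_r=b_r=2-r_h$ and $s=r_h$. For $r_h<2$, $r_h\ne0$, the chain is type II. For $r_h>2$, the bands also cross the imaginary axis at $k=0$, with $E=\pm i\sqrt{2(r_h-2)}$.

To cover this case we keep one SEP as in Sec.~\ref{model} and allow finitely many further crossings. These occur at distinct imaginary energies $E_b\ne0$. Each involves a single momentum and a nondegenerate band with $d\re E/dk\ne0$. We assume that no level of the ring lies exactly on the imaginary axis.

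\begin{theorem}\label{t3}
For such a chain, with $L$ large and $0<|\theta|\le\eta(\ln L)^{-12}$, Eq.~\eqref{law} holds with remainder $O(\ln^4L)$ and with $F_L=F(x)+O(L^{-1/2}\ln L)$.
\end{theorem}

\begin{proof}
Near $E_b$ the levels lie on a curve transverse to the imaginary axis, with spacing of order $1/L$. For $|y|\le y_0$ they move by a small fraction of this spacing. Bend $\Gamma$ within $O(1/L)$ of $E_b$ so that it passes midway between the last filled and the first empty level of the given state. Narrow $\Omega_L$ there to a width that is a small multiple of $L^{-1}+|E-E_b|$. This defines $P(y)$ as before, with the same structure at $y=0$.

Apply Eq.~\eqref{polesum} to the simple root through the crossing, with $\xi=e^{-i\phi}\lambda^L$. On the narrowed region, $|1-\xi|\ge\eta\max(1,|\xi|)$. All entries of Eq.~\eqref{sing} are then bounded, whether $|\lambda|$ is below or above $1$. So $\sigma_L$ is bounded near $E_b$, and each crossing adds $O(\ln L)$ to the trace norm in Eq.~\eqref{norms}. The growth hypothesis of Lemma~\ref{large} holds with $\Lambda=\ln^2L$.

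It remains to find the residue of $\Tr K=-\frac12\Tr\T[\sigma_L]^2$. Equation~\eqref{split} is still valid for $|E|\le E_0$. For $|y|=y_0$, split the Cauchy integral over $\gamma$ as $\T[\sigma_L]=\T_0+\T_1+\T_2$, with $\T_1=\T[\sigma_{\rm EP}]$. The term $\T_0$ collects $\sigma_L$ on $|w|>E_0$ and $\sigma_{\rm cut}$ on $|w|\le E_0$. The latter piece of contour can be pushed to a fixed distance from the origin. The rest satisfies $\|\T_2\|_1\lesssim\epsilon$.

Each $\Tr\T_i\T_j$ is a double contour integral of $\mathcal K(w,w')^2$ times the trace of the two symbols. Hence $\Tr\T_0^2$ is analytic on the whole disc $|y|\le y_0$ and has no residue. As in Step 3, $\Tr\T_0\T_1=O(\epsilon)$. The terms containing $\T_2$ are $O(\epsilon\ln L)$. Finally, $-\frac12\Tr\T_1^2=\Tr\mathcal H^2$. Thus $F_L=F(x)+O(\epsilon\ln L)$, and Lemma~\ref{large} completes the proof.
\end{proof}

At fixed $L^\zeta\delta\kappa$ with $\zeta>1$, we have $|\theta|\propto L^{1-\zeta}$. Theorems~\ref{t2} and \ref{t3} then give
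\begin{equation}
|c_{\rm fit}|\sim\text{const}\times L^{(\zeta-1)/4}\to\infty
\end{equation}
for every fixed $r_h\ne0,2$. No exponent $\zeta>1$ stops the drift. Moreover, the leading amplitude in Eq.~\eqref{cfit} is independent of $r_h$ as $L\to\infty$, so its variation with $r_h$ at finite size is not a renormalization-group flow of a central charge.

\section{Entanglement spectrum and the limiting entropy}\label{spec}

We return to type-II chains at fixed twist. By Theorem~\ref{t1} and Hurwitz's theorem, the nonzero $\mu_j$ converge, with multiplicities, to two copies of the levels of $Z_{\rm cut}$ and the eigenvalues of $\mathcal H^2$ for each SEP. To pass to the entropy, we must know whether a limiting level lies on the discontinuity $\mu<0$ of $\mathfrak s$. For the universal levels this never happens.

\begin{lemma}\label{tp}
For $0<x<1$ and $0<|\theta|\le\pi$, the operator $\mathcal H^2$ has no negative eigenvalue.
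\end{lemma}

\begin{proof}
On $L^2(\mathbb R)$ put $A=e^{x\partial_\tau^2}$ and $B=e^{(1-x)\partial_\tau^2}$. The Fourier multiplier $\mathsf Q=m+\diag(1,0)$ is idempotent. Its range consists of the pairs $(f,Af)$, and its kernel of the pairs $(\omega Bg,g)$. By Eq.~\eqref{hank}, $\mathcal H^2=T(1-T)$ with $T=\Theta\mathsf Q\Theta$.

A negative eigenvalue of $\mathcal H^2$ would give $T\psi=\nu\psi$, with $\psi=\Theta\psi\ne0$ and real $\nu\notin[0,1]$. Then $(1-\mathsf Q)\psi=-W\mathsf Q\psi$, where $W$ multiplies by $1$ on $\tau<0$ and by $(\nu-1)/\nu>0$ on $\tau>0$. Writing $\mathsf Q\psi=(f,Af)$ and $(1-\mathsf Q)\psi=(\omega Bg,g)$, and eliminating $g$, we get
\begin{equation}
f=\omega\,W^{-1}BWAf,\qquad f\ne0 .\label{mono}
\end{equation}
For any $\omega\notin[1,\infty)$,
\[
1-\omega W^{-1}BWA=(1-\omega BA)(1-\mathcal V),\qquad
\mathcal V=\omega(1-\omega BA)^{-1}W^{-1}[B,W]A .
\]
The operator $\mathcal V$ is Hilbert--Schmidt, because $[B,W]$ is. It suffices to show that the regularized determinant $\det_2(1-\mathcal V)$ has no zero for $\omega\notin[0,\infty)$.

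Compress $A$ and $B$ to step functions on the grid $2^{-n}\mathbb Z\cap[-n,n]$, and call the results $A_n$ and $B_n$. This compression commutes with $W$. The Gaussian kernel is totally positive~\cite{karlin}, so all minors of $A_n$ and $B_n$ are nonnegative. The same then holds for $W^{-1}B_nWA_n$. A matrix with nonnegative minors has only real nonnegative eigenvalues, by the Gantmacher--Krein theorem~\cite{pinkus}. Hence $\det_2(1-\mathcal V_n)\ne0$ for $\omega\notin[0,\infty)$.

Since $0\le A_n^{1/2}B_nA_n^{1/2}\le1$, the resolvents $(1-\omega B_nA_n)^{-1}$ are bounded locally uniformly off $[1,\infty)$, and they converge strongly. Also $[B_n,W]\to[B,W]$ in Hilbert--Schmidt norm. Thus $\mathcal V_n\to\mathcal V$ in that norm, and the determinants converge locally uniformly~\cite{simon}. The limit equals $1$ at $\omega=0$. By Hurwitz's theorem it has no zero off $[0,\infty)$, which contradicts Eq.~\eqref{mono}.
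\end{proof}

Equation~\eqref{mono} describes diffusion around the ring, with position acting as time, in agreement with the Schr\"odinger picture of Ref.~\cite{mandal}.

The bound $|\mu_j|\lesssim j^{-2}$ now permits dominated convergence. If $Z_{\rm cut}$ has no negative level, then as $L\to\infty$ at fixed $x$ and $\theta_a\neq0$,
\begin{equation}
S\to2S_{\rm cut}+\sum_{a=1}^N\mathcal S(x,\theta_a),\qquad
\mathcal S(x,\theta)=\sum_{\mu\in\operatorname{spec}\mathcal H^2}\mathfrak s(\mu).\label{limit}
\end{equation}
Here eigenvalues are counted with algebraic multiplicity, and $S_{\rm cut}$ is the corresponding sum over the levels of $Z_{\rm cut}$. The function $\mathcal S$ is the same for all models. For the entropy of Ref.~\cite{tu}, which uses $\ln|\cdot|$ and is continuous in $\mu$, the analogue of Eq.~\eqref{limit} needs no condition on $Z_{\rm cut}$.

For the model \eqref{two} with $u=0$, positive hoppings, $w_1=v_1$ and $w_2\ne v_2$, the cut levels are explicit. For imaginary $E\ne0$, the two roots $z$ of $\det(E-h(z))$ are negative. Both $-1$ and $-\varrho$ lie between them, where $\varrho=\sqrt{v_2/w_2}$. The integral defining $\sigma_\infty$ can therefore be moved to $|z|=\varrho$. This is an imaginary gauge transformation~\cite{hn,hsieh}. It changes $\sigma_\infty$ by a constant similarity and leaves $Z_{\rm cut}$ unchanged.

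After a sublattice rescaling, $h(\varrho z)$ is the gapped Hermitian dimerized chain with $v=\sqrt{v_1v_2}$ and $w=\sqrt{w_1w_2}$. By Theorem~\ref{t1} with $N=0$, $Z_{\rm cut}$ describes one cut of that chain. Its levels are known~\cite{peschelxy,eisler}:
\begin{equation}
\mu_j=\frac1{4\cosh^2(\varepsilon_j/2)},\qquad
\varepsilon_j=\frac{\pi I(\sqrt{1-\mathsf k^2})}{I(\mathsf k)}\times\begin{cases}2j+1,&w<v,\\ 2j,&w>v,\end{cases}\qquad j\in\mathbb Z .
\end{equation}
Here $\mathsf k=\min(w/v,v/w)$, and $I$ is the complete elliptic integral of the first kind. These levels are positive, so Eq.~\eqref{limit} holds with every term explicit. The parameters quoted in Sec.~\ref{small} have $\mathsf k^2=3/7$.

\section{Application to a non-Hermitian spin-1/2 chain}\label{spin}

Reference~\cite{yi} also reports complex logarithmic scaling for the Ising chain in a complex transverse field, on the exceptional circle where the field and the coupling have equal modulus. Take unit coupling and field $e^{i\vartheta}$, with $\vartheta\notin\pi\mathbb Z$. The Bogoliubov--de Gennes matrix has range one, and
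\begin{equation}
E^2=8e^{i\vartheta}(\cos\vartheta+\cos k).
\end{equation}
This segment meets the half-line $E^2\le0$ only at the origin, at the two momenta with $\cos k_a=-\cos\vartheta$. Expanding there gives $\varsigma_aD_a=-ie^{-i\vartheta}/(8\sin k_a)$, whose real part is $\pm1/8$. The chain is thus type II, with $N=2$ and complex $D_a$.

The entropy of the Jordan--Wigner fermions is half that computed from the Bogoliubov--de Gennes matrix. By Theorem~\ref{t1}, it stays bounded along any sequence of sizes whose momentum grids keep a distance at least $\theta_0/L$ from the two SEPs. The size dependence of the entanglement spectrum enters, up to vanishing corrections, only through $\ell/L$ and the twists $\theta_a$, which vary with $L$ through $Lk_a$ modulo $2\pi$.

\section{Summary and discussion}

We have determined the bi-orthogonal entanglement of finite rings with square-root SEPs. When these are the only gap closings, the entropy obeys an area law at fixed twist, and each SEP adds the universal term $\mathcal S(\ell/L,\theta)$. At small twist, two correlation eigenvalues grow as $|\theta|^{-1/4}$ and dominate the entropy. They account for the size, the phase and the drift of the fitted complex central charges. This entanglement therefore gives no evidence for a cCFT.

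Some questions are not settled here. With coexisting Fermi points, Theorem~\ref{t3} gives the leading divergence but not the coefficient of the ordinary logarithm beneath it. If $Z_{\rm cut}$ has a negative level, we obtain convergence of the spectrum and boundedness of $S$, but no limit for its principal-branch value. Linear SEPs violate the simple-zero condition and lie outside our analysis.

Lemma~\ref{exact} holds for any finite-range chain. It may also be useful for higher-order SEPs, where we expect $e^{-q^2}$ in Eq.~\eqref{m} to be replaced by the exponential of a higher power. Whether $\mathcal S$ survives interactions is open.

\end{document}
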